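# Optimal Kernel Matrix Summation via Density Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time needed to approximate the sum of the entries of an $n\times n$ positive semidefinite kernel matrix to relative error $\epsilon$. The kernel is assumed to have a density estimation data structure that handles densities above $\mu$ in time $O(d/\mu^p)$ per point. The best published bound is $\tilde O(dn^{(1+p)/2}/\epsilon^4)$.

We determine the cost of this problem, for algorithms that use the data structure as a black box, up to logarithmic factors and for every $n$, $\epsilon$ and $p$. For $\epsilon\ge n^{-1/4}$ our algorithm runs in time $O(d\sqrt n/\epsilon^2)+\tilde O(d(\sqrt n/\epsilon)^{1+p})$.

For the Gaussian kernel this is optimal among all algorithms, up to a constant factor, when $n^{-1/4}\le\epsilon\le n^{-0.11}$. For that kernel we also reach error $n^{-1/3}$ in almost linear time.

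## 1 Introduction

A kernel $k:\mathbb R^d\times\mathbb R^d\to[0,1]$ assigns a similarity to each pair of points. Standard examples are the Gaussian kernel $e^{-\|x-y\|_2^2}$ and the exponential kernel $e^{-\|x-y\|_2}$. Points $x_1,\dots,x_n$ define a kernel matrix $K_{ij}=k(x_i,x_j)$, which we assume is positive semidefinite (PSD) with unit diagonal. One of its most basic statistics is the sum $s(K)=\sum_{i,j}K_{ij}$.

Under the Strong Exponential Time Hypothesis, computing $s(K)$ to very high precision takes essentially quadratic time [BIS17]. Sampling entries gives relative error $\epsilon$ in time $O(dn/\epsilon^2)$. Backurs, Indyk, Musco and Wagner [BIMW21] showed that kernel density estimation (KDE) can make the time sublinear. Given a data structure that estimates densities above $\mu$ in time proportional to $d/\mu^p$, their algorithm takes time
$$\tilde O\Big(d\,n^{\frac{2+5p}{4+2p}}\big/\epsilon^{\frac{8+6p}{2+p}}\Big).$$

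Shah, Silwal and Xu [SSX25] improved this to $\tilde O(dn^{(1+p)/2}/\epsilon^4)$. They also gave a lower bound of order $\sqrt n/\epsilon^2$ on the number of sampled points, and evidence that their algorithm is near the limit of a natural class of methods. The true cost of the reduction to KDE was left open.

**Our results.** Define
$$
T_p(n,\epsilon)=\begin{cases}
(\sqrt n/\epsilon)^{1+p}+\sqrt n/\epsilon^2, & \epsilon\ge n^{-1/4},\\[2pt]
(\sqrt n/\epsilon)^{1+p}+n^{1-p}/\epsilon^{4p}, & n^{-1/2}\le\epsilon<n^{-1/4},\\[2pt]
\min\{n^p/\epsilon^2,\ n^2\}, & \epsilon<n^{-1/2}.
\end{cases}
$$
We prove the following.

1. **An algorithm** running in time $\tilde O(d\,T_p(n,\epsilon))$ for every kernel with KDE exponent $p$ (Theorem 3). It makes only constant-accuracy KDE queries, and the term $d\sqrt n/\epsilon^2$ carries no logarithmic factor.
2. **A matching lower bound** of $\Omega(T_p(n,\epsilon)/\log n)$ for every adaptive algorithm that uses matrix entries and black-box KDE (Theorem 9). For kernels that vanish at infinity, every algorithm must also read $\Omega(d\min\{n,\sqrt n/\epsilon^2\})$ input coordinates (Theorem 10).
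3. **A faster algorithm for the Gaussian and exponential kernels**, with error $n^{-1/3}$ in time $O(dn^{1+\delta})$ for any fixed $\delta>0$ (Theorem 12). The black-box cost at this accuracy is at least $n^{1+p/3}$, up to logarithms.

| $\epsilon$ | Entry sampling | [BIMW21] | [SSX25] | This paper | Lower bound, all algorithms |
|---|---|---|---|---|---|
| $n^{-1/8}$ | 1.25 | 1.18 | 1.09 | **0.75** | 0.75 |
| $n^{-1/4}$ | 1.5 | 1.70 | 1.59 | **1** | 1 |
| $n^{-1/3}$ | 1.67 | $>2$ | 1.92 | $\mathbf{1+\delta}$ | 1 |
| $n^{-1/2}$ | 2 | $>2$ | $>2$ | **1.174** | 1 |

*Table 1: Exponent of $n$ in the running time for the Gaussian kernel. Every bound is linear in $d$.*

**Application.** As observed in [BIMW21], the alignment $\langle K,K'\rangle/\sqrt{\langle K,K\rangle\langle K',K'\rangle}$ of two Gaussian kernel matrices is determined by three Gaussian kernel sums in dimension $2d$. Our upper bounds therefore apply to it as well.

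**Related work.** Hashing-based KDE in high dimensions begins with Charikar and Siminelakis [CS17]. We use the exponents of Charikar, Kapralov, Nouri and Siminelakis [CKNS20], and their idea of subsampling separately for each scale of kernel values. Binary trees of KDE structures appear in [BIMW21], and Bakshi et al. [BIKSZ23] descend such trees to sample edges of kernel graphs. Planted duplicate points give the sampling lower bound of [BIMW21], and our second hard instance extends that construction. Section 5 uses the near neighbor trade-off of Christiani [Chr17]; see also [ALRW17]. Zhang [Zha26] studies the Gaussian sum in the streaming model, where every point is read.

**Our Techniques: Upper Bound.** Like [BIMW21], we estimate $s(K)$ from a random principal submatrix. A uniform sample needs $\sqrt n/\epsilon^2$ points, but only because of rows with large sums. If these rows are oversampled, about $\sqrt n/\epsilon$ points suffice. The difficulty is to recognize them without an expensive KDE query for each candidate.

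Positive semidefiniteness forces heavy rows to be correlated with each other. We use this to cover almost all rows of sum about $\sqrt{s(K)}/g$ by $O(g^2)$ *landmarks*. A candidate is then tested against the landmarks alone, in time $O(dg^{2p})$. Finally, we sum the sampled submatrix by selecting its entries pairwise independently.

**Our Techniques: Lower Bound.** We construct valid KDE oracles that reveal little about the matrix, and bound the information gained per unit of cost. A sparse random graph gives the terms $(\sqrt n/\epsilon)^{1+p}$ and $\min\{n^p/\epsilon^2,n^2\}$. A family of hidden cliques gives the other two.

## 2 Preliminaries

We work in the real RAM model with random access to the points. Sampling *at rate* $q$ means keeping each index independently with probability $q$, which takes expected time $O(1+qn)$. The notation $\tilde O$ hides powers of $\log n$, and constants may depend on $p$. "With high probability" means with probability $1-n^{-C}$ for a constant $C$ as large as we wish. We assume $n$ is sufficiently large.

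**Definition 1 (Nice Kernel).** A kernel $k:\mathbb R^d\times\mathbb R^d\to[0,1]$ is *nice* if it is positive definite, equals $1$ on the diagonal, and can be evaluated in time $O(d)$.

Write $s=s(K)\in[n,n^2]$. For $A\subseteq[n]$, let $K_A$ be the principal submatrix on $A$, and put
$$k(i,A)=\sum_{j\in A}K_{ij},\qquad r_i=k(i,[n]).$$

**Definition 2 (KDE Exponent).** A kernel has *KDE exponent* $p\in[0,1]$ if, for every $\mu\in(0,1]$, any points $y_1,\dots,y_M$ can be preprocessed in time $O(dM/\mu^p)$ with the following guarantee. For any fixed query $x$, with density $\rho=\frac1M\sum_jk(x,y_j)$, the structure returns $\hat\rho$ in time $O(d/\mu^p)$, and with probability at least $2/3$,
$$|\hat\rho-\rho|\le\max\{\rho,\mu\}/10 .$$

This is the constant-accuracy case of the hypothesis in [BIMW21]. It includes the requirement, implicit there and explicit in [SSX25], that small densities are not reported as large.

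The Gaussian and exponential kernels have exponents $0.173+o(1)$ and $0.1+o(1)$, up to factors polylogarithmic in $M$ [CKNS20, SSX25]. One can first subsample the data to $O(1/\mu)$ points, so rounding the exponents up absorbs these factors. Definition 2 thus holds with $p=0.174$ and $p=0.101$, respectively.

**Bundles.** For $A\subseteq[n]$ and $\lambda>0$, the *bundle* $\mathcal B(A,\lambda)$ consists of $L=\Theta(\log n)$ independent KDE structures on $A$, with $\mu=\min\{1,\lambda/|A|\}$ and with answers multiplied by $|A|$. Each copy draws its query randomness when it is built, so its answers are fixed afterwards. A copy takes time
$$O\big(d(1+|A|/\lambda)^p\big)$$
to query, and $|A|$ times as long to build.

A copy is *correct on $i$* if its answer for $x_i$ is within $\max\{k(i,A),\lambda\}/10$ of $k(i,A)$. With high probability, for every $i\in[n]$ at least $3L/5$ copies are correct, and then so is their median. We build polynomially many bundles. We may therefore analyze the algorithm as though each bundle were drawn conditioned on this event, which changes the success probability by $o(1)$.

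## 3 Optimal Algorithm for Kernel Sum

**Theorem 3.** *Let $k$ be a nice kernel with KDE exponent $p$, and let $\epsilon\in(0,1)$. A number in $(1\pm\epsilon)s(K)$ can be computed with probability at least $2/3$ in time $\tilde O(d\,T_p(n,\epsilon))$. For $\epsilon\ge n^{-1/4}$ the time is*
$$O(d\sqrt n/\epsilon^2)+\tilde O\big(d(\sqrt n/\epsilon)^{1+p}\big).$$

The median of $O(\log n)$ runs succeeds with high probability. The proof uses positive semidefiniteness only through the next lemma. Its one-row case corresponds to the spreading lemma of [BIMW21].

**Lemma 4 (Heavy Rows Are Correlated).** *For every $R\subseteq[n]$,*
$$\Big(\sum_{i\in R}r_i\Big)^2\le s\cdot s(K_R).$$
*In particular, $r_i\le\sqrt s$ for all $i$.*

*Proof.* Apply the Cauchy–Schwarz inequality for the form $u^TKv$ to the indicator vector of $R$ and the all-ones vector. ∎

Until the end of Section 3.4, assume that $\epsilon\ge n^{-1/2}$ and that we know a number $S$ with $s\le S\le n^2$. Set
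$$m=\sqrt n/\epsilon,\qquad q_0=1/(\epsilon\sqrt S).$$
Then $1/n\le q_0\le1$, $nq_0\le m$, and $\epsilon^{-2}\le m$.

For $g=1,2,4,\dots$ with $g\le1/\epsilon$, define the class
$$H_g=\{i:\ \sqrt S/(2g)<r_i\le\sqrt S/g\}.$$
A row in none of these classes is *light*. By Lemma 4, light rows have $r_i\le\epsilon\sqrt S=1/q_0$.

### 3.1 Covering the Heavy Rows

**Lemma 5 (Landmarks).** *For each $g$, with high probability we can find in time $\tilde O(dm^{1+p})$ a set $R_g$ such that:*

- *(a) $|R_g|\le64g^2$ and $\sum_{j\in R_g}r_j\le128g\sqrt S$;*
- *(b) all but $O(g^2/(q_0\log n))$ rows $i\in H_g$ are **covered**, meaning that $k(i,R_g)\ge4/5$.*

*Proof.* Put $\lambda=\sqrt S/g$, so that $\lambda\ge1/q_0\ge1$.

**Estimating row sums.** Sample a set $C$ of columns at rate $\sigma=\min\{1,c\log n/\lambda\}$, where $c$ is a large constant. By Chernoff bounds, with high probability $|C|=\tilde O(m)$, and $k(i,C)/\sigma$ is within $\max\{r_i,\lambda\}/100$ of $r_i$ for all $i$. The bundle $\mathcal B(C,\sigma\lambda)$ then gives estimates with
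$$|\hat r_i-r_i|\le\max\{r_i,\lambda\}/8.$$
Since $\sigma\lambda\ge1$, it takes time $\tilde O(dm^{1+p})$ to build and $\tilde O(dm^p)$ to query.

Sample a set $P$ of rows at rate $q=\min\{1,q_0\log^2n\}$, so that $|P|=\tilde O(m)$ with high probability. Keep the rows with $3\lambda/8\le\hat r_i\le9\lambda/8$. All of $P\cap H_g$ is kept, and every kept row has $\lambda/4\le r_i\le2\lambda$.

**Greedy selection.** Start with $R=\emptyset$ and scan the kept rows. For each row $i$, estimate $k(i,R)$ to within $(k(i,R)+1)/10$, and add $i$ to $R$ if the estimate is below $1$. An added row had $k(i,R)<11/9$ just before it was added. Any other row has $k(i,R)\ge9/11>4/5$. Hence the final set $R_g$ covers every kept row.

To obtain the estimates we use the logarithmic method [BS80]. Store $R$ in at most $J=\lceil\log_2(n+1)\rceil$ blocks whose sizes are distinct powers of two, merging blocks of equal size as they arise. Give each block a bundle with threshold $1/J$, and add up their answers. Each landmark takes part in $O(\log n)$ constructions. Blocks have size $\tilde O(m)$, so the scan takes time $\tilde O(dm^{1+p})$.

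**Part (a).** Each addition increases $s(K_R)$ by at most $1+22/9<4$. Lemma 4 gives $(|R_g|\lambda/4)^2\le4S|R_g|$, so $|R_g|\le64g^2$. The second bound follows from $r_j\le2\lambda$.

**Part (b).** For a fixed set $R$, let $U_R=\{i\in H_g:k(i,R)<4/5\}$. We have shown that $P$ misses $U_{R_g}$. If $q=1$, then $U_{R_g}$ is empty.

Otherwise we use the standard $\epsilon$-net union bound. The set $P$ misses a fixed $U_R$ with probability at most $e^{-q|U_R|}$, and there are at most $(n+1)^{64g^2}$ sets $R$ of size at most $64g^2$. So with high probability $|U_{R_g}|=O(g^2\log n/q)$, as claimed. ∎

From now on the sets $R_g$ are fixed and satisfy (a) and (b). Let
$$F_g=\{i:k(i,R_g)\ge1/2\}.$$
Since $\sum_ik(i,R_g)=\sum_{j\in R_g}r_j$, we have $|F_g|\le256g\sqrt S$.

### 3.2 The Weighted Estimator

Build and fix the bundles $\mathcal B(R_g,1)$. A copy *votes for* $i$ if its answer is at least $0.7$. A covered row receives at least $3L/5$ votes, and a row outside $F_g$ receives at most $2L/5$.

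Independently for each $g$, sample *nominees* at rate
$$q_g=\min\Big\{1,\frac1{g\epsilon^2\sqrt S}\Big\}.$$
Each nominee is admitted or rejected by one of two rules.

- **Majority rule**, used if $g\epsilon^2\sqrt S<1$. Admit the nominee if more than half of the copies vote for it.
- **Ballot rule**, used otherwise. Consult the copies in a fresh, uniformly random order. Reject as soon as the votes in favor are not a strict majority of those consulted. Admit the nominee if this never happens.

Let $f_{g,i}$ be the probability that $i$ is admitted once nominated. Under the ballot rule, if $y$ copies vote for $i$, Bertrand's ballot theorem gives $f_{g,i}=\max\{0,2y/L-1\}$. Under either rule, $f_{g,i}$ can be computed exactly by consulting all copies, and it is zero outside $F_g$. For a covered row it equals $1$ under the majority rule, and is at least $1/5$ under the ballot rule.

Let $A$ consist of all admitted nominees, together with an independent sample at rate $q_0$. Indices belong to $A$ independently, with probabilities
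$$\pi_i=1-(1-q_0)\prod_g(1-q_gf_{g,i}).$$
Our estimator is
$$Z=n+\sum_{\substack{i,j\in A\\ i\ne j}}\frac{K_{ij}}{\pi_i\pi_j}.$$

**Lemma 6.** *We have $\mathbb EZ=s$ and $\operatorname{Var}Z=O(\epsilon^2S^2)$. With high probability, $|A|=\tilde O(m)$.*

*Proof.* The variables $\xi_i=\mathbf 1[i\in A]/\pi_i-1$ are independent, with mean zero and variance $1/\pi_i-1$. Expanding gives
$$Z-s=2\sum_i(r_i-1)\xi_i+2\sum_{i<j}K_{ij}\xi_i\xi_j .$$
The summands have mean zero and are uncorrelated. Since $\pi_i\ge q_0$ and $K_{ij}^2\le K_{ij}$,
$$\operatorname{Var}Z\le4\sum_ir_i^2(1/\pi_i-1)+2s/q_0^2 .$$
The last term is at most $2\epsilon^2S^2$. We split the sum over $i$ into three parts.

**Light rows.** Here $r_i\le1/q_0$, so their total is at most $s/q_0^2\le\epsilon^2S^2$.

**Covered rows.** For a covered row of $H_g$, either $\pi_i=1$ or $\pi_i\ge q_g/5\ge r_i/(5\epsilon^2S)$. The total over all classes is at most $5\epsilon^2S\sum_ir_i\le5\epsilon^2S^2$.

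**Uncovered rows.** By Lemma 5(b), those in $H_g$ contribute at most
$$O\Big(\frac{g^2}{q_0\log n}\Big)\cdot\frac S{g^2}\cdot\frac1{q_0}=O\Big(\frac{\epsilon^2S^2}{\log n}\Big),$$
and there are $O(\log n)$ classes.

Finally, $q_g|F_g|\le256/\epsilon^2\le256m$. Thus $\mathbb E|A|=O(m\log n)$, and a Chernoff bound completes the proof. ∎

**Lemma 7.** *The set $A$, and $\pi_i$ for all $i\in A$, can be computed in expected time within the bounds of Theorem 3.*

*Proof.* Consulting one copy of $\mathcal B(R_g,1)$ takes time $O(dg^{2p})\le O(dm^p)$. We can therefore consult all copies for every member of $A$, and for every nominee in $F_g$, in expected total time $\tilde O(dm^{1+p})$.

Consider a nominee outside $F_g$. The majority rule consults $O(\log n)$ copies. The ballot rule consults more than $t$ copies with probability at most $e^{-t/50}$, by Hoeffding's inequality for sampling without replacement. It thus consults $O(1)$ copies in expectation, and its random order can be generated one step at a time.

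Since $S\ge n$, the remaining expected time is $O(d)$ times
$$\sum_g\min\Big\{n,\frac{\sqrt n}{g\epsilon^2}\Big\}\,g^{2p},\tag{1}$$
with an extra factor $\log n$ for classes that use the majority rule.

**Case $p\ge1/2$.** Since $g\le1/\epsilon$, each term is at most $m\epsilon^{-2p}\le m^{1+p}$.

**Case $p<1/2$ and $\epsilon\ge n^{-1/4}$.** The majority rule is never used. The sum is at most $(\sqrt n/\epsilon^2)\sum_gg^{2p-1}=O(\sqrt n/\epsilon^2)$.

**Case $p<1/2$ and $\epsilon<n^{-1/4}$.** Since $\min\{x,y\}\le x^{1-2p}y^{2p}$, each term is at most $n^{1-p}/\epsilon^{4p}$. ∎

### 3.3 Evaluating the Estimator

Computing $Z$ exactly would take about $m^2$ kernel evaluations. We estimate it instead, using KDE only to locate entries.

**Lemma 8.** *Let $A\subseteq[n]$ have size $M$, let $w_i\in[1/n,1]$ for $i\in A$, and put*
$$W=\sum_{i,j\in A,\ i\ne j}w_iw_jK_{ij}.$$
*There is an unbiased estimator $\hat W$ of $W$ with variance at most $W$ and expected running time $\tilde O(d(M+W)M^p)$.*

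*Proof.* Write $v_{ij}=w_iw_jK_{ij}$. We partition the ordered pairs $i\ne j$ into classes and estimate the classes independently. It suffices that each estimate is unbiased and has variance at most the sum of $v_{ij}$ over its class.

**Small entries.** The first class consists of the pairs with $K_{ij}\le1/M$. Estimate its sum from $M$ uniform samples of $A\times A$. The variance is at most $M\sum v_{ij}^2\le\sum v_{ij}$.

**Other entries.** Classify the remaining pairs by the integers $a,b,c\ge0$ with
$$w_i\in(2^{-a-1},2^{-a}],\qquad w_j\in(2^{-b-1},2^{-b}],\qquad K_{ij}\in(2^{-c-1},2^{-c}].$$
There are $O(\log^3n)$ classes. Fix one, and put $\theta=2^{-a-b-c}$ and $\tau=2^{-c-1}>1/(2M)$.

Give each row of weight class $a$, and each column of weight class $b$, an independent uniform label in $\{1,\dots,1/\theta\}$. An index that occurs on both sides gets two independent labels. *Select* a pair of the class if its row and column labels agree.

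The selection events have probability $\theta$ and are pairwise independent, even for pairs sharing a row or a column. The sum of $v_{ij}/\theta$ over the selected pairs is therefore unbiased, with variance at most $\sum v_{ij}^2/\theta\le\sum v_{ij}$.

**Finding the selected pairs.** Group the columns by label. With high probability every group has size $O(M\theta+\log n)$, and the opposite event contributes negligibly to the expected time. Build a balanced binary tree on each group, with the bundle $\mathcal B(V,\tau)$ at each node $V$. Since $|V|/\tau=\tilde O(M)$, a query takes time $\tilde O(dM^p)$, and all constructions together take time $\tilde O(dM^{1+p})$.

For each row $i$, descend the tree with its label, entering a node if its estimate is at least $0.9\tau$. Every column of the group with $K_{ij}\ge\tau$ is reached. At the leaves we evaluate $K_{ij}$ and check membership in the class.

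An entered node has $k(i,V)\ge0.8\tau$. At each depth the nodes are disjoint, and at most one contains $i$. The expected number of nodes entered at that depth is thus at most
$$1+\frac{\theta}{0.8\tau}\sum_{\substack{j\ne i\\ j\text{ of weight class }b}}K_{ij}\ \le\ 1+10\sum_{j\ne i}v_{ij}.$$
Only roots and children of entered nodes are queried. Summing over rows and depths gives $\tilde O(M+W)$ queries in expectation. ∎

### 3.4 Completing the Algorithm

*Proof of Theorem 3.* Apply Lemma 8 to $A$ with $w_i=q_0/\pi_i$, and output $\hat s=n+\hat W/q_0^2$. Here $W=q_0^2(Z-n)$, so $\mathbb EW\le\epsilon^{-2}\le m$. This step takes expected time $\tilde O(dm^{1+p})$. By Lemmas 6 and 8,
$$\mathbb E\hat s=s,\qquad\operatorname{Var}\hat s\le\operatorname{Var}Z+\mathbb EW/q_0^4=O(\epsilon^2S^2).\tag{2}$$

**Finding $S$.** Start with $S=n^2$. Run the estimator with a small constant in place of $\epsilon$, and take the median of $O(\log n)$ runs. With high probability the result is within $S/8$ of $s$. If it is at most $3S/8$, then $s\le S/2$, so we halve $S$ and repeat. Otherwise $s\le S\le4s$ and we stop. The search takes expected time $\tilde O(dn^{(1+p)/2})$.

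**Reaching error $\epsilon$.** If $\epsilon\ge n^{-1/2}$, average $O(1)$ independent runs and apply Chebyshev's inequality to (2).

If $\epsilon<n^{-1/2}$, average $O(1/(n\epsilon^2))$ runs with parameter $n^{-1/2}$. Each takes expected time $\tilde O(dn^{1+p})$, for a total of $\tilde O(dn^p/\epsilon^2)$. When $n^p/\epsilon^2>n^2$, compute $s$ exactly instead.

In all cases, abort if the time exceeds a large constant multiple of its expected bound. By Markov's inequality, suitable constants leave success probability at least $2/3$. ∎

## 4 Lower Bounds

A *black-box algorithm* has access to a hidden PSD matrix $K\in[0,1]^{n\times n}$ with unit diagonal. It may perform the following operations adaptively.

- Read an entry, at cost $1$.
- Build a structure on a set $A\subseteq[n]$ with parameters $\mu,\eta\in(0,1]$, at cost $|A|\mu^{-p}\eta^{-2}$.
- Query such a structure at an index $i$, at cost $\mu^{-p}\eta^{-2}$. With probability at least $2/3$, the answer is within $\eta\max\{\rho,\mu\}$ of $\rho=k(i,A)/|A|$.

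All other computation is free. The algorithm must succeed with probability at least $2/3$ for every matrix and every oracle meeting this specification. These are the costs of [BIMW21] with the factor $d$ removed, and the algorithm of Section 3 is of this type.

**Theorem 9.** *For $p\in[0,1]$ and $\epsilon\le1/100$, every black-box algorithm that estimates $s(K)$ to relative error $\epsilon$ has worst-case cost $\Omega(T_p(n,\epsilon)/\log n)$.*

Let $T$ bound the cost of the algorithm. Each construction below gives two input distributions. Their means of $s(K)$ are at most $2n$ and at least $10\epsilon n$ apart. Under each, with probability at least $0.99$, the matrix is admissible and $s(K)$ is within $\epsilon n$ of its mean.

The algorithm then identifies the distribution with probability at least $0.6$. By Pinsker's inequality, its two transcript distributions have KL divergence $\Omega(1)$. A lower bound for one value of $\epsilon$ also holds for all smaller values.

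### 4.1 Sparse Random Graphs

Let $c>0$ be a small constant. We may assume $\epsilon\ge1/(\sqrt c\,n)$, because $T_p$ is already $\Theta(n^2)$ at that value. Set
$$\tau=c\min\{1/\log n,\ \epsilon^2n\},\qquad\alpha_0=\frac1{4\tau n},\qquad\alpha_1=(1+50\epsilon)\alpha_0 .$$
Then $\alpha_1\le1.5\alpha_0\le3/8$. Let $K=I+\tau G$, where $G$ is the adjacency matrix of a random graph with edge probability $\alpha_0$ or $\alpha_1$.

With high probability all degrees are at most $1/\tau$, so $K$ is diagonally dominant and hence PSD. The means of $s(K)$ differ by $12.5\epsilon(n-1)$. Its variance is at most $\tau n\le c\epsilon^2n^2$. The distributions thus have the required properties.

**The oracle.** On a query $(i,A,\mu,\eta)$, draw elements $j\in A$ uniformly with replacement. Call a draw a *hit* if $ij$ is an edge. Stop after $\lceil100/\eta^2\rceil$ hits or $\lceil100\tau/(\mu\eta^2)\rceil$ draws, whichever comes first. Return $\mathbf 1[i\in A]/|A|$ plus $\tau$ times the fraction of hits.

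To check validity, let $\beta$ be the hit probability, and put
$$\nu=\max\{\beta,\mu/\tau\},\qquad t_0=\lceil10/(\eta^2\nu)\rceil.$$
By Markov's inequality, the oracle stops before draw $t_0$ with probability at most $1/10$. Sample means form a reverse martingale. By Doob's inequality, some sample mean from time $t_0$ onward differs from $\beta$ by more than $\eta\nu$ with probability at most $\beta/(t_0\eta^2\nu^2)\le1/10$. Outside these two events, the error is at most $\tau\eta\nu\le\eta\max\{\rho,\mu\}$.

**Information needed.** Let $N$ count the distinct unordered off-diagonal pairs read by the algorithm or the oracle. Each reveals an independent bit, whose two laws have divergence $O(\epsilon^2\alpha_0)$. By the chain rule, under edge probability $\alpha_0$,
$$\mathbb EN=\Omega\big(1/(\epsilon^2\alpha_0)\big)=\Omega(\tau n/\epsilon^2).\tag{3}$$

**Case $\epsilon\ge n^{-1/2}$.** If a query reads $b$ new entries, then $b\le|A|$ and $b\le101/(\mu\eta^2)$. The query costs at least $(\mu\eta^2)^{-p}=\Omega(b^p)$, and building its structure cost $\Omega(b^{1+p})$.

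Hence $b=O(T^{1/(1+p)})$, and every operation reads $O(T^{(1-p)/(1+p)})$ new entries per unit of cost. So $N=O(T^{2/(1+p)})$. Here $\tau=c/\log n$, and (3) gives
$$T=\Omega\big((\sqrt n/\epsilon)^{1+p}/\log n\big).$$

**Case $\epsilon<n^{-1/2}$.** Given the past, each new entry is a hit with probability $\alpha_0$, and a query makes at most $\lceil100/\eta^2\rceil$ hits. Combining this with the limit on draws, the conditional expected number of new entries in a query is at most
$$1+O\big(\tau\eta^{-2}\min\{1/\mu,n\}\big)\le O(1+\tau n^{1-p})\cdot\mu^{-p}\eta^{-2}.$$
Thus $\mathbb EN=O(T(1+\tau n^{1-p}))$. Since $\tau\ge c\epsilon^2n/\log n$, (3) gives
$$T=\Omega\big(\min\{\tau n,n^p\}/\epsilon^2\big)=\Omega\big(\min\{n^2/\log n,\ n^p/\epsilon^2\}\big).$$

### 4.2 Hidden Cliques

It remains to obtain the second summand of $T_p$ when $\epsilon\ge n^{-1/2}$. For a large constant $C$, set
$$B=\lceil C/(n\epsilon^4)\rceil,\qquad\beta=\sqrt{B/n}.$$
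After increasing $\epsilon$ by a constant factor if necessary, we have $\beta\le1/2$.

Each index is independently *colored* with probability $\beta$, and then receives a uniform color from $[B]$. Each index also has an independent bit with mean $\theta$, where $\theta=1/2$ or $\theta=1/2+25\epsilon$. For $i\ne j$, set $K_{ij}=1$ if the two indices have the same color and both bits are $1$. Set $K_{ij}=0$ otherwise.

The matrix is a direct sum of all-ones blocks, so it is PSD. We have $\mathbb Es=n+(n-1)\theta^2$. Entries on disjoint pairs are independent, so
$$\operatorname{Var}s=O\big(n^2\beta^2/B+n^3\beta^3/B^2\big)=O\big(n^{3/2}/\sqrt B\big)=O\big(\epsilon^2n^2/\sqrt C\big).\tag{4}$$
These distributions also have the required properties.

**The oracle.** If $\mu\eta^2\le1/B$, answer exactly. Otherwise average $\lceil3/(\mu\eta^2)\rceil$ entries $K_{ij}$ with $j\in A$ uniform. This is valid by Chebyshev's inequality.

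**Simulation.** To *expose* an index is to reveal its color and its bit. We use two operations.

- *Inspecting* $i$ tells whether it is colored, and exposes it if so.
- *Comparing* distinct $i,j$ tells whether they are colored with the same color, and exposes both if so.

A comparison determines an entry. A structure with $\mu\eta^2\le1/B$ is simulated by inspecting its members and each index queried against it. The algorithm pays at least $B^p$ for each such inspection. Every other query needs at most $4B^{1-p}$ comparisons per unit of cost. In total there are at most $T/B^p$ inspections and $4TB^{1-p}$ comparisons.

**Information gained.** Take an unexposed index $i$. Condition on the transcript and on the colors, or lack of color, of all other indices. This can exclude some colors for $i$, but it never excludes that $i$ is uncolored. So $i$ has any specified color with conditional probability at most
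$$\frac{\beta/B}{1-\beta}\le\frac{2\beta}B.$$
An inspection therefore exposes a new index with probability at most $2\beta$. A comparison does so with probability at most $2\beta/B$. The expected number of exposed indices is $O(\beta T/B^p)$.

The colors have the same law under both distributions. Given the colors and all random coins, the transcript depends only on the exposed bits, and each of these contributes divergence $O(\epsilon^2)$. Hence $\epsilon^2\beta T/B^p=\Omega(1)$, that is,
$$T=\Omega\big(B^{p-1/2}\sqrt n/\epsilon^2\big).$$
For $\epsilon\ge n^{-1/4}$ we have $B=\Theta(1)$, and the bound is $\Omega(\sqrt n/\epsilon^2)$. Otherwise $B=\Theta(1/(n\epsilon^4))$, and it is $\Omega(n^{1-p}/\epsilon^{4p})$. This completes the proof of Theorem 9. ∎

### 4.3 Lower Bound for Unrestricted Algorithms

The next bound extends the sampling lower bounds of [BIMW21, SSX25] to algorithms that adaptively read single coordinates.

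**Theorem 10.** *Let $k$ be a nice kernel with $k(x,y)\to0$ as $\|x-y\|\to\infty$, and let $\epsilon\le1/100$. Estimating $s(K)$ to relative error $\epsilon$ with probability $2/3$ requires reading $\Omega(d\min\{n,\sqrt n/\epsilon^2\})$ coordinates.*

*Proof.* It suffices to treat $\epsilon\ge Cn^{-1/4}$ for a large constant $C$. Use the distributions of Section 4.2 with $B=1$ and $\beta=1/\sqrt n$. The variance bound $O(n^{3/2})$ from (4) is then small enough.

Choose independent uniform $J_i\in[d]$. Put $x_i=0$ if $i$ is colored and has bit $1$. Otherwise put $x_i=i\Delta e_{J_i}$, where $e_1,\dots,e_d$ is the standard basis. For large $\Delta$, the kernel matrix is arbitrarily close to the clique matrix.

Simulate a read of coordinate $j$ of $x_i$ by revealing whether $j=J_i$, and inspecting $i$ if so. Suppose there are at most $T$ reads, none repeated. At most $2T/d$ points are read more than $d/2$ times. Each of the first $\lfloor d/2\rfloor$ reads of a point finds $J_i$ with conditional probability at most $2/d$.

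In expectation there are thus at most $4T/d$ inspections and $O(\beta T/d)$ exposures. As before, $\epsilon^2\beta T/d=\Omega(1)$. ∎

**Corollary 11.** *The time complexity of estimating the Gaussian kernel sum is $\Theta(d\sqrt n/\epsilon^2)$ for $n^{-1/4}\le\epsilon\le n^{-0.11}$. The same holds for the exponential kernel for $n^{-1/4}\le\epsilon\le n^{-0.06}$.*

*Proof.* For $\epsilon=n^{-a}$ with $a>p/(2-2p)$, the term $(\sqrt n/\epsilon)^{1+p}$ is polynomially smaller than $\sqrt n/\epsilon^2$. Apply Theorems 3 and 10 with $p=0.174$ or $p=0.101$. ∎

## 5 Almost Linear Time at Higher Accuracy

The term $n^{1-p}/\epsilon^{4p}$ comes from testing nominees that are mostly far from every landmark. In Euclidean space, near neighbor search discards these nominees faster.

**Theorem 12.** *For the Gaussian and exponential kernels, and every fixed $\delta>0$, the sum $s(K)$ can be estimated to relative error $n^{-1/3}$ with probability at least $2/3$ in time $O(dn^{1+\delta})$.*

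We use the following result of Christiani [Chr17]. Fix $c>1$ and $z\in[-1,1]$, and put
$$\rho_q=\frac{c^2(1+z)^2}{(c^2+z)^2},\qquad\rho_u=\frac{c^2(1-z)^2}{(c^2+z)^2}.$$
For any radius $r$, a set of $N$ points in Euclidean space can be preprocessed in time $dN^{1+\rho_u+o(1)}$ so that queries take time $dN^{\rho_q+o(1)}$. If some point lies within distance $r$ of the query, a point within distance $cr$ is returned with constant probability. We amplify this with $O(\log n)$ copies, and check the distance of each returned point.

*Proof.* Take $\delta$ small; a time bound of $dn^{1+O(\delta)}$ suffices. Run Section 3 with $\epsilon=n^{-1/3}$ and $p=0.174$. Everything except the testing of nominees takes time $\tilde O(dm^{1+p})=O(dn^{0.98})$.

Write $g=n^\gamma$. The expected number of nominees is at most $\min\{n,n^{7/6-\gamma}\}$. If $\gamma\ge0.26$, the corresponding term of (1) is at most $n^{7/6-0.652\gamma}\le n^{0.998}$. So assume $\gamma<0.26$.

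**A preliminary screen.** For each multiple $a$ of $\delta$ in $(0,2\gamma+2\delta]$, sample $R^a\subseteq R_g$ at rate $\min\{1,n^{2\delta-a}\}$. Say that $i$ *passes* if $K_{ij}\ge n^{-a}$ for some $a$ and some $j\in R^a$.

With high probability every $i\in F_g$ passes. Indeed, entries below $n^{-2\gamma-\delta}$ contribute $o(1)$ to $k(i,R_g)\ge1/2$. So for some $a$, there are $\Omega_\delta(n^{a-\delta})$ landmarks $j$ with $K_{ij}\in[n^{-a},n^{\delta-a}]$. The set $R^a$ misses all of them with probability at most $e^{-\Omega_\delta(n^\delta)}$.

Only members of $F_g$ can be admitted. We may therefore discard the nominees that fail the screen without changing the sample $A$ or the probabilities $\pi_i$.

For $h\ge0$, consider pairs of a nominee $i$ and a landmark $j\in R^a$ with $K_{ij}\ge n^{-a-h}$. By Lemma 5(a), their expected number is at most
$$q_g\,n^{2\delta-a}\,n^{a+h}\sum_{j\in R_g}r_j\le128\,n^{2/3+h+2\delta}.\tag{5}$$
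Taking $h=0$ bounds the number of nominees that pass. Since $g^{2p}\le n^{0.1}$, testing them takes expected time $O(dn)$.

**Evaluating the screen.** Fix $a$. Let $r$ be the distance at which the kernel equals $n^{-a}$, and let $c^2=1+h/a$, with $h$ chosen below. For both kernels, distance at most $cr$ implies kernel value at least $n^{-a-h}$.

Build a balanced binary tree on $R^a$ with a near neighbor structure at each node. For each nominee, enter the nodes that return a point, and evaluate the kernel at the leaves. With high probability this finds every $j\in R^a$ with $K_{ij}\ge n^{-a}$. By (5), the expected number of queries is
$$\tilde O\big(\min\{n,n^{7/6-\gamma}\}+n^{2/3+h+2\delta}\big).$$

With high probability $|R^a|=\tilde O(n^{2\gamma-a+2\delta})$. The exponents $\rho_q,\rho_u$ used below are bounded by absolute constants, and only finitely many values of $c$ occur. So, up to factors $n^{O(\delta)}$, construction takes time $dn^{(2\gamma-a)(1+\rho_u)}$ and a query takes time $dn^{(2\gamma-a)\rho_q}$.

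**Case $\gamma\le1/5$.** Take $h=1/3$ and $z=-1$. There are $n^{1+O(\delta)}$ queries, and $\rho_q=0$. Also $1+\rho_u=(1+6a)^2$. By the AM–GM inequality, the construction exponent is at most
$$(0.4-a)(1+6a)^2\le\tfrac1{12}(6.8/3)^3<1 .$$

**Case $1/5<\gamma<0.26$.** Take $h=3/10$ and $z=-2/3$. There are $n^{29/30+O(\delta)}$ queries, and
$$\rho_q=\frac{a(a+h)}{(a+3h)^2}\le\frac a{8h}=\frac{5a}{12},\qquad\rho_u=25\rho_q .$$
The query exponent is at most $5\gamma^2/12<1/30$. The construction exponent is at most
$$\max_{a\ge0}\ (2\gamma-a)\Big(1+\frac{125a}{12}\Big)\le\frac{125}{12}\Big(\gamma+\frac6{125}\Big)^2<1 .$$

In both cases the expected time is $dn^{1+O(\delta)}$. Sum over $a$ and $g$, and abort long runs as in Section 3.4. ∎

## 6 Conclusion

Theorems 3 and 9 determine the cost of reducing the kernel sum to density estimation, up to logarithmic factors, at every accuracy and for every KDE exponent.

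Theorem 9 is an oracle bound, and Theorem 12 shows that the geometry of a particular kernel can get past it. For unrestricted algorithms and the Gaussian kernel, the exponents proved here match throughout $n^{-1/3}\le\epsilon\le n^{-0.11}$. We were not able to decide whether almost linear time suffices down to $\epsilon=n^{-1/2}$, where our bound is $\tilde O(dn^{1.174})$.
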